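\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{varthm}{Theorem}
\newcommand{\aN}{\mathsf N}
\newcommand{\aS}{\mathsf S}
\newcommand{\aE}{\mathsf E}
\newcommand{\aW}{\mathsf W}
\newcommand{\tr}{^{\top}}
\DeclareMathOperator{\ord}{ord}

\title{Counting the tatami tilings of every rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tatami tiling is a tiling by monomers and dimers in which no point is a corner of four tiles. Let $T(r,c,m)$ count the tatami tilings of an $r\times c$ rectangle that have $m$ monomers. These numbers were known for squares. We give an explicit formula for all other rectangles, in terms of one tridiagonal matrix of order $r-1$. We deduce a necessary and sufficient condition for $T(r,c,m)>0$, and we find the reduced denominator of the fixed-height generating function for every height. We also prove three conjectures of Erickson, Ruskey, Schurch and Woodcock: two on the symmetry and degree of that denominator, and one on the stabilization of $T(r,r+d,m)$ as $r$ grows.
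\end{abstract}

\textbf{Keywords:} tatami, monomer-dimer tiling, rational generating function, Chebyshev polynomial

\section{In how many ways can a room be covered?}

The floor of a traditional Japanese room is laid with whole mats and half mats, and custom forbids four of them to meet at a point. We model whole mats by $1\times2$ tiles (\emph{dimers}) and half mats by $1\times1$ tiles (\emph{monomers}), and call a tiling that respects the custom a \emph{tatami tiling}. Write $T(r,c,m)$ for the number of tatami tilings with $m$ monomers of the grid with $r$ rows and $c$ columns. Put $T(r,c)=\sum_mT(r,c,m)$ and $T_r(z)=\sum_cT(r,c)z^c$.

Ruskey and Woodcock \cite{RW}, using a decomposition due to Hickerson, counted the tilings with $m=0$. Alhazov, Morita and Iwamoto \cite{AMI} studied $m=1$. Erickson, Ruskey, Schurch and Woodcock \cite{ERSW} discovered that a tiling is governed by diagonal rays that issue from a few kinds of source. They proved that $m\le\max(r,c)+1$, that $T(n,n,n)=n2^{n-1}$, and that $T_r(z)$ is rational. Their algorithm computes $T_r(z)$ one height at a time, and its output for $r\le11$ led to their Conjectures 1 and 2.

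Erickson and Schurch \cite{ES} completed the square case by showing that $T(n,n,m)=m2^m+(m+1)2^{m+1}$ for $m<n$ and $m\equiv n\pmod2$. This is the case $d=0$ of Conjecture 3 in \cite{ERSW}. Erickson and Ruskey refined the count for squares \cite{ER1}. They also counted tilings of an infinite strip by their sequence of features, ignoring the distances between features, and proposed this as a route to rectangles \cite{ER2}; see also \cite{E}. We know of no earlier formula for general $r,c,m$, and of no earlier proof of the remaining cases of the three conjectures.

\subsection{Outline}

In Section 2 we take a tiling apart along staircases and obtain recurrences in which the height is a parameter. Rays, bidimers and vortices come from \cite{ERSW}, and our corner stripes are the flippable diagonals of \cite{ERSW,ES}. Section 3 proves four theorems, which we summarize here.

Since $T(r,c,m)=T(c,r,m)$, squares are known, and $T(1,c,m)=\binom{(c+m)/2}{m}$ when $m\equiv c\pmod 2$, the first theorem completes the enumeration for rectangles.

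\begin{varthm}
For $c>r\ge2$, the polynomial $\sum_mT(r,c,m)w^m$ is the coefficient of $z^c$ in an explicit rational function of $z$ and $w$, formed from the inverse of a tridiagonal matrix of order $r-1$.
\end{varthm}

The second turns the necessary condition of \cite[Theorem 1]{ERSW} into a characterization.

\begin{varthm}
Let $1\le r\le c$ and $m\ge0$. Then $T(r,c,m)>0$ if and only if $m\equiv rc\pmod2$, $m\le c+1$, and $|c-kr|\le m+k+1$ for some integer $k\ge1$.
\end{varthm}

The third proves Conjecture 3 of \cite{ERSW}, with the threshold observed experimentally there.

\begin{varthm}
Fix $d,m\ge1$. Among the $r$ with $r(r+d)\equiv m\pmod2$, the number $T(r,r+d,m)$ has an explicit constant value for $r\ge m+d+4$, and this range cannot be extended.
\end{varthm}

The last proves their Conjectures 1 and 2.

\begin{varthm}
The reduced denominator of $T_r(z)$ is an explicit combination of two Chebyshev polynomials, and it has the conjectured symmetry and degree.
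\end{varthm}

Section 4 lists some questions that remain.

\section{The structure of tatami tilings: cuts and wedges}

In this section $c>r\ge2$ and the grid is $[0,c]\times[0,r]$. The \emph{cell} $(x,y)$ is the unit square whose top right corner is $(x,y)$. The dimer $V(x,y)$ covers the cells $(x,y)$ and $(x,y+1)$, and $H(x,y)$ covers $(x-1,y)$ and $(x,y)$. A tiling with $m$ monomers has \emph{weight} $w^m$, and the weight of a set of tilings is the sum of their weights.

Call the unit edge that bisects a dimer \emph{erased}. A vertex has the \emph{arrow} $\aN$, $\aS$, $\aE$ or $\aW$ if the edge leaving it in that direction is erased. No cell has two erased sides, and the tatami condition says that every interior vertex has an arrow.

\begin{lemma}\label{lem:rules}
The following rules hold, as do their rotations and reflections.
\begin{itemize}
\item[(i)] \emph{Bond rule.} Suppose a tiling contains the \emph{chevron} formed by $V(x-i,y+i)$ for $0\le i\le i_0$ and $V(x-j,y-j)$ for $0\le j\le j_0$. Then it contains every $V(x-i-j,y+i-j)$, with $i,j$ in these ranges, that lies in the grid.
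\item[(ii)] \emph{Ray rule.} Suppose an interior vertex $p$ has $\aE$ and $p-(1,0)$ has $\aN$. Then for $i\ge1$ the vertex $p+(i-1,i)$ has $\aN$ and $p+(i,i)$ has $\aE$, as long as they are interior. These dimers form a \emph{ray}.
\item[(iii)] \emph{Lining rule.} If $p$ and $p+(-1,1)$ are interior and neither has $\aN$ or $\aE$, then both have $\aS$ or both have $\aW$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $V(x,y-1)$ and $V(x,y+1)$ are tiles and $x\ge2$, the vertex $(x-1,y)$ can only have $\aW$, so $V(x-1,y)$ is a tile. Now use induction.

(ii) Three of the edges at $p+(0,1)$ lie on sides of the given dimers, so this vertex has $\aN$. In the same way $p+(1,1)$ then has $\aE$, and the argument repeats.

(iii) If the two arrows differ, the cell between the vertices either has two erased sides or is a monomer. In the second case its bottom left corner needs $\aS$ or $\aW$, and either choice gives some cell two erased sides.
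\end{proof}

A \emph{cut} is a staircase of unit edges none of which is erased. Each interior vertex on a cut has three of its cells on one side. We call it \emph{reflex} for that side, and its arrow must point into that side. Accordingly, in a tiling of a subregion we require an arrow at every interior vertex of the grid that has three or four of its cells in the subregion. The two sides of a cut can then be tiled independently, and by the lining rule each side is lined with parallel dimers.

The \emph{corner triangle} of size $i$, where $0\le i\le r$, has rows of lengths $i,i-1,\dots,1$ and sits in a corner of the grid. For an integer $t$ put
\[
t^*=\max(t,-1-t),\qquad \varphi(t)=2^{\lfloor t^*/2\rfloor}w^{\lceil t^*/2\rceil}.
\]

\begin{lemma}\label{lem:corner}
For $i\ge2$, a tiling of the corner triangle of size $i$ consists of a tiling of the triangle of size $i-2$ and one of two \emph{stripes}. A stripe has $i-1$ parallel dimers and one monomer, which lies at the end of the longest row if the dimers are vertical and of the longest column if they are horizontal. The tilings of the triangle of size $i\ge0$ have weight $\varphi(i)$.
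\end{lemma}

\begin{proof}
The $i-1$ reflex vertices have the same arrow. Their dimers cover the two longest diagonals except for one tip of the triangle, which must be a monomer. So the weight is multiplied by $2w$ when the size grows by two.
\end{proof}

\subsection{Sources and wedges}

A vertex with two arrows is the centre of a \emph{bidimer}, a pair of dimers that share a long side. A monomer that does not touch the boundary is the centre of a \emph{vortex}: the arrows at its corners form one of two pinwheels. In this paper a \emph{source} is a bidimer or a vortex. Each source has a \emph{left dimer} $V(x,y)$ and a \emph{right dimer} $\delta$ columns further on:
\begin{center}
\begin{tabular}{llll}
source & between the two dimers & right dimer & $\delta$\\ \hline
vertical bidimer & nothing & $V(x+1,y)$ & 1\\
vortex & a monomer in column $x+1$ & $V(x+2,y\pm1)$ & 2\\
horizontal bidimer & $H(x+2,y)$, $H(x+2,y+1)$ & $V(x+3,y)$ & 3
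\end{tabular}
\end{center}
A horizontal bidimer may touch a side of the grid. We then assign it a fictitious left or right dimer in column $0$ or $c+1$.

For integers $x,y$ put
\[
t=x+y-r,\qquad b=x-y,\qquad R(x,y)=\varphi(t)\varphi(b).
\]
Note that $R(x,y)=R(x,r-y)$, that $R(r-1,y)=R(0,y)$, and that
\begin{equation}\label{eq:star}
t^*+b^*=\max(|2x-r+1|,\,|2y-r|)-1 .
\end{equation}

For $x\ge r-1$ we use two kinds of wedge.
\begin{itemize}
\item For $1\le y\le r-1$, take the chevron of dimers $V(x-i,y\pm i)$ that runs from $V(x,y)$ to the top and bottom of the grid. Let $\Lambda(x,y)$ be the weight of the tilings of the region formed by this chevron and the cells to its left, with the chevron in place.
\item For $1\le y\le r$, let $\Gamma(x,y)$ be the weight of the tilings of the region formed by the cells $(x',y')$ with $x'\le x-|y'-y|$. Put $P(x)=\Gamma(x,1)=\Gamma(x,r)$.
\end{itemize}
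Reflection gives $\Lambda(x,y)=\Lambda(x,r-y)$ and $\Gamma(x,y)=\Gamma(x,r+1-y)$. For $0\le x\le r-2$ we define $\Lambda(x,y)=R(x,y)$.

\begin{lemma}\label{lem:cross}
A source with left dimer $V(x,y)$ determines all tiles except those in a left part and a right part, which can be tiled independently. The left part has weight $\Lambda(x,y)$, and the right part is described by the mirror image statement. If $x\le r-1$, the undetermined cells on the left form two corner triangles of sizes $t^*$ and $b^*$. In particular $\Lambda(r-1,y)=R(r-1,y)$.
\end{lemma}

\begin{proof}
By the ray rule, the source sends a ray in each diagonal direction as far as the boundary. The vertical dimers of the two left rays form a chevron with apex $V(x,y)$. The horizontal dimers of the two upper rays form a chevron that opens upward.

If $t\ge0$, the upper left ray reaches the top with the dimer $V(t+1,r-1)$. If $t<0$, it reaches the left side with $H(2,r-t^*)$. The bond rule therefore fills the region between the upper rays, apart from a corner triangle of size $t^*$ when $t<0$ and possibly a similar one on the right. (If both rays end on the sides, the two arms have $c-2$ steps in all, so the forced bond still reaches the top row.) The same holds below.

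All the undetermined pieces are separated by cuts. For $x\ge r-1$ we have $t,b\ge0$, and the left part is the wedge that defines $\Lambda(x,y)$. For $x\le r-1$, the bond rule fills the region behind the left chevron, apart from a corner triangle of size $t$ if $t\ge0$ and one of size $b$ if $b\ge0$. Lemma \ref{lem:corner} gives the weight $R(x,y)$.
\end{proof}

For $x\ge2$ and $1\le y\le r-1$ put
\[
\Sigma(x,y)=\Lambda(x,y)+w\sum_{\substack{y'=y\pm1\\1\le y'\le r-1}}\Lambda(x-1,y')+\Lambda(x-2,y).
\]
This is the total weight of a source with right dimer $V(x+1,y)$ together with its left part.

\begin{lemma}\label{lem:rec}
We have $\Gamma(r-1,y)=\varphi(y-1)\varphi(r-y)$ for $1\le y\le r$, and $P(r)=\varphi(r)$. For $1\le y\le r-1$ we have $\Lambda(r,y)=R(r,y)+R(1,y)$ and
\begin{align}
\Gamma(x,y)&=\Gamma(x-1,y+1)+w\Lambda(x-y,1)&&(x\ge r),\label{eq:G}\\
\Lambda(x,y)&=w\Lambda(x-1,y-1)+w\Lambda(x-1,y+1)\notag\\
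&\qquad-w^2\Lambda(x-2,y)+\Sigma(x-r+1,y)&&(x>r),\label{eq:L}
\end{align}
where $\Lambda(x-1,0)$ and $\Lambda(x-1,r)$ in \eqref{eq:L} stand for $P(x-1)$.
\end{lemma}

\begin{proof}
We begin with \eqref{eq:G}. If $y\ge2$, the reflex vertex $(x-1,y-1)$ cannot have $\aW$, because $(x-1,y)$ would be left without an arrow. It therefore has $\aN$, and by the lining rule rows $2,\dots,y$ end in horizontal dimers. For every $y$, the vertex $(x-y,1)$ now has $\aS$ or $\aW$.

If it has $\aS$, row 1 also ends in a horizontal dimer. Deleting the last dimer of rows $1,\dots,y$ leaves an arbitrary tiling counted by $\Gamma(x-1,y+1)$.

If it has $\aW$, row 1 ends in a monomer preceded by $V(x-y,1)$. For $y=1$, the lining rule supplies the chevron of $\Lambda(x-1,1)$. For $y\ge2$, a ray runs up and to the left from this dimer. The horizontal dimers of the ray and those ending rows $2,\dots,y$ form a chevron. As in Lemma \ref{lem:cross}, the bond rule fills the region above the ray, apart from a corner triangle if the ray ends on the left side. In both cases the weight is $w\Lambda(x-y,1)$.

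For \eqref{eq:L}, consider the cell in the top row and the cell in the bottom row immediately to the left of the chevron. Suppose the top one is a monomer. Delete it and the upper arm of the chevron, including the apex. By the lining rule, what remains is an arbitrary tiling counted by $\Lambda(x-1,y-1)$, or by $P(x-1)$ if $y=1$. The bottom cell is treated in the same way. If both cells are monomers, deleting them and the whole chevron leaves a tiling counted by $\Lambda(x-2,y)$. Inclusion-exclusion gives the first three terms.

Now suppose neither cell is a monomer. The bond rule forces the opposite chevron, with apex $V(x_0,y_0)$, where $x_0=x-r+2\ge3$ and $y_0=r-y$. We claim that this apex is the right dimer of a source. Assume that it does not belong to a vertical bidimer, and look at the two cells to its left.

If $y_0=r-1$, the upper cell is not a monomer, by hypothesis. If $y_0<r-1$, the top cell considered above rests on a dimer of the opposite chevron, so it lies in a horizontal dimer. The lining rule then gives $H(x_0,y_0+2)$. Thus the upper cell either lies in a horizontal dimer, or is a monomer away from the boundary whose top left corner has $\aW$. The same holds for the lower cell. They cannot both be monomers, since their common left corner would then have $\aW$ as well. So we have a horizontal bidimer or a vortex, as claimed.

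Conversely, any source with this right dimer puts dimers on the two cells in question. These tilings therefore have weight $\Sigma(x-r+1,y)$, which proves \eqref{eq:L}.

For $x=r$ the bond rule leaves two corner triangles, of sizes $y$ and $r-y$, with one common edge. If that edge is not erased, the weight is $R(r,y)$. If it is erased, there is a vertical bidimer and the weight is $R(1,y)$.

Finally, $P(r-1)$ and $P(r)$ count tilings of corner triangles, and \eqref{eq:G} gives $\Gamma(r-1,2)=w\varphi(r-2)$. For $2\le y\le r-1$, apply \eqref{eq:G} and its reflection to $\Gamma(r,y)$. Since $R(r-y,1)=R(y-1,1)$, we get $\Gamma(r-1,y+1)=\Gamma(r-1,y-1)$. The stated values follow.
\end{proof}

Using \eqref{eq:G} twice, with a reflection in between, gives
\begin{equation}\label{eq:G2}
\Gamma(x,y)-\Gamma(x-2,y)=w\Lambda(x-y,1)+w\Lambda(x-r-1+y,1)\qquad(x>r,\ 1\le y\le r).
\end{equation}

\subsection{The right end of a tiling}

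Given a tiling, let $I\le r$ be the largest size of a top right corner triangle that no dimer leaves. Define $J$ in the same way at the bottom right. The positive sizes with this property at the top right are exactly $I,I-2,\dots$. Indeed, Lemma \ref{lem:corner} shows that these occur. Two consecutive positive sizes cannot both occur, since the cells between their cuts would be monomers meeting at a vertex without an arrow.

Call a source \emph{late} if its right dimer lies in a column $c+1-x$ with $0\le x\le r-1$.

\begin{lemma}\label{lem:late}
A tiling has at most one late source, and it has one if and only if $I+J\le r-2$.
\end{lemma}

\begin{proof}
Suppose a late source has right dimer $V(c+1-x,y)$. By Lemma \ref{lem:cross}, triangles of sizes $t^*$ and $b^*$ are cut off. If $t\ge0$, the cell $(c-t^*,r)$ lies in a vertical dimer with a dimer on its left. If $t<0$, the triangle is bordered by horizontal dimers, and the one in column $c$ has a dimer below it. In either case no further stripe can be cut off, so $I=t^*$. Likewise $J=b^*$, and $I+J\le r-2$ by \eqref{eq:star}. The dimers bordering the triangles reveal the signs of $t$ and $b$. So the tiling determines $(x,y)$, and hence the source.

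Conversely, suppose that $I+J\le r-2$ and that there is no late source. We say that the top has vertical or horizontal \emph{type} according to the dimers that line the outside of the triangle of size $I$. If $I=0$ we use the corner dimer.

\emph{Vertical type.} The lining is $V(c-I,r-1),\dots,V(c-1,r-I)$, and $(c-1,r-I-1)$ has $\aE$ or $\aS$. If it had $\aS$, a ray would run from there to the bottom and cut off a triangle of size $r-I>J$. So $V(c,r-I-1)$ is a tile. The cell $(c-I-1,r)$ is not a monomer, by the maximality of $I$. It is not in a vertical dimer, which would make a late source. Hence
\[
(c-I-2,r-1)\text{ has }\aN\quad\text{and}\quad(c-I-1,r-1)\text{ has }\aE .
\]

\emph{Horizontal type.} The lining is $H(c-I+1,r-1),\dots,H(c,r-I)$, and $(c-I-1,r-1)$ has $\aN$ or $\aW$. If it had $\aW$, a ray would run from there down and to the left. The bond rule would then force $H(c-i,r-I-i)$ for $0\le i<r-I$, cutting off a triangle of size $r-I-1>J$. So $H(c-I,r)$ is a tile. As before, the cell $(c,r-I-1)$ is neither a monomer nor in a horizontal dimer. Hence
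\[
(c-1,r-I-1)\text{ has }\aN\quad\text{and}\quad(c-1,r-I-2)\text{ has }\aE .
\]

In both cases the last interior vertices of two diagonals $x-y\in\{k,k+1\}$ have arrows in $\{\aN,\aE\}$. Here $k=c-r-I-1$ for vertical type and $k=c-r+I$ for horizontal type. By reflection, the last interior vertices of two antidiagonals $x+y\in\{l,l+1\}$ have arrows in $\{\aS,\aE\}$, where $l=c-J-1$ or $l=c+J$. The tiles just found in column $c$ show that $I+J\le r-3$ unless both types are vertical.

These diagonals and antidiagonals meet in two adjacent lattice points. Their coordinates are $x=(k'+l')/2$ and $y=(l'-k')/2$, with $k'\in\{k,k+1\}$ and $l'\in\{l,l+1\}$. The bounds on $I+J$ give $c-r\le x\le c-1$ and $1\le y\le r-1$.

Suppose a vertex $p$ has an arrow in $\{\aN,\aE\}$ and the interior vertex $p-(1,1)$ has none. Then either $p$ is the centre of a bidimer, or the cell between them is the centre of a vortex. A source whose centre lies to the right of the line $x=c-r$ is late. So each of our two points has an arrow in $\{\aN,\aE\}$, and similarly one in $\{\aS,\aE\}$. Neither has both $\aN$ and $\aS$, since that horizontal bidimer would be late. Thus both have $\aE$. If one is above the other, a cell has two erased sides. If they are side by side, the right one is the centre of a late vertical bidimer. Either way we have a contradiction.
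\end{proof}

\begin{lemma}\label{lem:total}
For $c>r\ge2$,
\begin{equation}\label{eq:total}
\begin{split}
\sum_mT(r,c,m)w^m=G(c)&+\sum_{y=1}^{r-1}\Bigl(R(r,y)\Lambda(c-1,y)-w^2R(0,y)\Lambda(c-2,y)\Bigr)\\
&+\sum_{y=1}^{r-1}\Bigl(R(0,y)\Lambda(c-2,y)+\sum_{x=1}^{r-1}R(x,y)\Sigma(c-x,y)\Bigr),
\end{split}
\end{equation}
where
\begin{align*}
G(c)={}&2w\varphi(r-2)P(c-1)-2w\varphi(r-1)\Lambda(c-1,1)+\sum_{y=1}^r\varphi(y-1)\varphi(r-y)\Gamma(c,y)\\
&-w\sum_{y=2}^{r-1}\varphi(y-2)\varphi(r-1-y)\Gamma(c-1,y).
\end{align*}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:cross} and \ref{lem:late}, the second line of \eqref{eq:total} is the weight of the tilings with $I+J\le r-2$.

Call a pair $(i,j)$ \emph{available} in a tiling if $0\le i\le I$, $0\le j\le J$, $i\equiv I$ and $j\equiv J\pmod2$. Thus $i=0$ is allowed exactly when the top right cell is not a monomer. Count $+1$ for each available pair with $i+j\in\{r-1,r\}$. Count $-1$ for each available pair with $i+j\in\{r+1,r+2\}$ and $i,j\ge2$. Pairs of the second kind correspond to consecutive pairs of the first kind. So the total is $1$ if $I+J\ge r-1$, and $0$ otherwise. It remains to find the weight of the tilings in which a given pair is available.

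\begin{itemize}
\item Let $i+j=r$ and $i,j\ge1$. The vertex $(c-1,j)$ has $\aW$, and the lining rule gives a chevron. The weight is $R(r,j)\Lambda(c-1,j)$.
\item Let $(i,j)$ be $(r,0)$ or $(0,r)$. The last stripe of the triangle must be vertical, so the weight is $w\varphi(r-2)P(c-1)$.
\item Let $i+j=r+2$. The last stripes of the two triangles overlap, so both are vertical and they share $V(c,y)$, where $y=j-1$. The weight is $w^2R(0,y)\Lambda(c-2,y)$.
\item Let $i+j=r-1$. The weight is $\varphi(i)\varphi(j)\Gamma(c,j+1)$. If $i$ or $j$ is zero, we must subtract the weight $w\varphi(r-1)\Lambda(c-1,1)$ of the tilings with a monomer in that corner.
\item Let $i+j=r+1$. The two last stripes are horizontal and share their monomer. The weight is $w\varphi(i-2)\varphi(j-2)\Gamma(c-1,j)$.
\end{itemize}
Adding these with their signs gives the first line of \eqref{eq:total}.
\end{proof}

\section{Counting results}

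Fix $r\ge2$. Vectors and matrices are indexed by $y=1,\dots,r-1$, and a scalar stands for that multiple of the identity matrix. Let $A$ be the adjacency matrix of the path $1,2,\dots,r-1$. In terms of the standard basis, let $e=e_1+e_{r-1}$ and $K=e_1e_1\tr+e_{r-1}e_{r-1}\tr$. Write $R_x$ for the vector $(R(x,y))_y$, and put
\begin{gather*}
q=wz,\qquad \zeta=z^{r-1},\qquad \lambda=1+q^2-\zeta(1+z^2),\qquad \kappa=q(1+\zeta),\\
\ell=\sum_{x=1}^{r-1}R_xz^x,\qquad v=zR_r+(z^2-q^2)R_0+(1+z^2+qA)\ell,\\
v_0=\varphi(r)z+\varphi(r-1)z^2+q\ell_1,\qquad u=v+\frac{qv_0}{1-z^2}\,e,\qquad
M=\lambda-\kappa\Bigl(A+\frac{q}{1-z^2}K\Bigr).
\end{gather*}
The matrix $M$ is tridiagonal and is the identity at $z=0$.

\begin{theorem}\label{thm:main}
For all $c>r\ge2$,
\[
\sum_mT(r,c,m)w^m=[z^c]\;u\tr\bigl(R_0+\ell+z^{r-1}M^{-1}u\bigr)+\eta_c ,
\]
where $\eta_c$ is the sum of the coefficients of $z^k$, over all $k\equiv c\pmod2$, in the polynomial $v_0\bigl(v_0-2q(R(0,1)+\ell_1)\bigr)$.
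\end{theorem}

\begin{proof}
Let $X_y=\sum_{x\ge r}\Lambda(x,y)z^x$ and $p=\sum_{x\ge r}P(x)z^x$. Then $L=R_0+\ell+X$ is the generating function of $\Lambda$. With $Y=1+z^2+qA$, summing \eqref{eq:L} over $x>r$ gives
\[
X-z^r(R_r+R_1)=qAX+qpe-q^2(X+\zeta R_0)+\zeta\bigl(YL-(1+qA)R_0-zR_1\bigr).
\]
This equation and \eqref{eq:G2} with $y=1$ simplify to
\begin{equation}\label{eq:sys}
(\lambda-\kappa A)X-qpe=\zeta v,\qquad (1-z^2)p-\kappa X_1=\zeta v_0 .
\end{equation}
Since $X_1e=KX$, eliminating $p$ gives $X=\zeta M^{-1}u$. The terms of \eqref{eq:total} other than $G(c)$ add up to $[z^c]\,v\tr L$.

To handle $G$, put $\gamma_y=w(z^y+z^{r+1-y})/(1-z^2)$. We have
\[
v_0=\varphi(r)z+\varphi(r-1)z^2+w\sum_{j=2}^r\varphi(j-2)\varphi(r-1-j)z^j .
\]
Comparing coefficients, with the help of $\varphi(j)=2w\varphi(j-2)$ for $j\ge2$, shows that
\begin{equation}\label{eq:id}
\begin{split}
&2q\varphi(r-2)\gamma_1-2q\varphi(r-1)+\sum_{y=1}^r\varphi(y-1)\varphi(r-y)\gamma_y\\
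&\qquad-q\sum_{y=2}^{r-1}\varphi(y-2)\varphi(r-1-y)\gamma_y=\frac{2qv_0}{1-z^2}.
\end{split}
\end{equation}
By \eqref{eq:G2} and \eqref{eq:id}, $G(c)-G(c-2)=[z^c]\,2qv_0L_1$ for $c\ge r+3$. Hence, for $c>r$,
\[
G(c)=[z^c]\frac{2qv_0L_1}{1-z^2}+\eta_c ,
\]
where $\eta_c$ depends only on the parity of $c$. This is the asserted formula, and it remains to identify $\eta_c$.

Write $\equiv$ for equality up to a Laurent polynomial in $z$. Solving \eqref{eq:G} for $\Gamma(x-1,y+1)$ expresses every $\Gamma(\cdot,y)$ through finitely many shifts of $P$ and $\Lambda(\cdot,1)$. So there are Laurent polynomials $a_1,a_2$ with $\sum_cG(c)z^c\equiv a_1p+a_2X_1$. The $\gamma_y$ satisfy the corresponding relation $\gamma_y=z\gamma_{y+1}+wz^y$, and $\gamma_1=\kappa/(1-z^2)$. Therefore \eqref{eq:id} says that
\begin{equation}\label{eq:a}
a_1\kappa+a_2(1-z^2)=2qv_0 .
\end{equation}
With \eqref{eq:sys}, this gives $\sum_cG(c)z^c\equiv(2qv_0X_1+\zeta a_1v_0)/(1-z^2)$.

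At $z=\pm1$, equation \eqref{eq:a} reads $a_1(1+\zeta)=2v_0$. So $a_1=v_0$ there if $\zeta=1$, and $v_0=0$ if $\zeta=-1$. In both cases $\zeta a_1v_0=v_0^2$. Thus
\[
\sum_c\eta_cz^c\equiv\frac{v_0^2-2qv_0(L_1-X_1)}{1-z^2},
\]
as required.
\end{proof}

For example, when $r=4$ and $w=1$ we have $v_0=4z+3z^2+z^3+2z^4$ and $\eta_c=-10$. The theorem gives $T(4,5)=126$ and $T(4,6)=238$, in agreement with \cite{OEIS}.

\subsection{Which numbers of monomers occur}

Let $\ord$ denote the lowest exponent of $w$ in a polynomial, and put
\[
h(x)=\min_{k\ge0}\Bigl(\bigl|x-\tfrac{r-1}2-kr\bigr|-k\Bigr)-\tfrac12 .
\]
By \eqref{eq:star},
\begin{equation}\label{eq:ordR}
\ord R(x,y)\ge\max\bigl(|x-\tfrac{r-1}2|,\,|y-\tfrac r2|\bigr)-\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:ord}
We have $\ord\Lambda(x,y)\ge\max\bigl(h(x),\,|y-\frac r2|-\frac12\bigr)$ and $\ord\Gamma(x,y)\ge\frac{r-1}2$.
\end{lemma}

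\begin{proof}
For $x\ge0$ we have $h(x)\le\frac{r-1}2$, $h(x+1)\le h(x)+1$, and $h(x+r+j)\le h(x)$ for $|j|\le1$. With \eqref{eq:ordR}, these show that the initial values in Lemma \ref{lem:rec} obey the bounds, and that each term of \eqref{eq:G} and \eqref{eq:L} inherits them.
\end{proof}

\begin{theorem}\label{thm:exist}
Let $1\le r\le c$ and $m\ge0$. Then $T(r,c,m)>0$ if and only if $m\equiv rc\pmod2$, $m\le c+1$, and $|c-kr|\le m+k+1$ for some integer $k\ge1$.
\end{theorem}

\begin{proof}
The case $r=1$ is clear, and the case $r=c$ follows from the counts for squares quoted in Section 1. Let $c>r\ge2$.

\emph{Necessity.} The first two conditions are \cite[Theorem 1]{ERSW}. The third holds automatically if $m\ge\frac{r-1}2$, with $k$ an integer nearest to $c/r$. Every term in the first line of \eqref{eq:total} has order at least $\frac{r-1}2$. A term in the second line is a multiple of $R(x,y)\Lambda(x',y')$, with $x+x'=c+1-\delta$. By \eqref{eq:ordR} and Lemma \ref{lem:ord}, for some $k\ge1$ its order is at least
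\[
|x+x'-(r-1)-(k-1)r|-k\ \ge\ |c-kr|-k-1 .
\]

\emph{Sufficiency for $m\ge r-1$.} Cut off a top left triangle of size $r-1$ and a bottom right triangle of size $j\in\{r-1,r\}$, where $j\equiv c\pmod2$. The remaining $c-j$ diagonals of cells form $(c-j)/2$ consecutive pairs. Each pair can be tiled independently, either by horizontal dimers or by vertical dimers and two monomers. The resulting numbers of monomers run in steps of two from $r-1$ or $r$ up to $c$ or $c+1$.

\emph{Sufficiency for $m\le r-2$.} Put $y=\lceil r/2\rceil+\lfloor m/2\rfloor\le r-1$ and $N=2y-r-1$. Choose $t,t'\in[-1,N+1]$, and put $x=t+r-y$ and $x'=t'+r-y$. Both lie in $[0,r-1]$.

Form a chain of $k$ bidimers at the alternating heights $y,r-y,y,\dots$. The first left dimer is in column $x$, and the last right dimer is in column $c+1-x'$. Each further left dimer is $r-2$ columns beyond the preceding right dimer, as in the proof of \eqref{eq:L}. If $x=0$ and the first bidimer is vertical, omit that bidimer; this is harmless because $R(r-1,\cdot)=R(0,\cdot)$. Do the same at the right end. As $c>r$, at least one bidimer remains.

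The chain fits the grid exactly when
\[
c-kr=t+t'-N+\varepsilon_1+\dots+\varepsilon_k ,
\]
where $\varepsilon_i$ is $-1$ for a vertical bidimer and $+1$ for a horizontal one. The left end contributes $R(x,y)=\varphi(t)\varphi(N-t)$, and so has $\lceil t/2\rceil+\lceil(N-t)/2\rceil$ monomers. The right end is similar, and there are no other monomers.

If $r$ is even, then $N=m-1$ and each end has $m/2$ monomers. Also $t+t'-N$ takes every integer value in $[-m-1,m+1]$. If $r$ is odd, take $t$ even and $t'\equiv m\pmod2$. Then there are $m$ monomers, and $t+t'-N$ takes the values $-m,-m+2,\dots,m$. In this case $c-kr\equiv m+k\pmod2$, so the hypothesis gives $|c-kr|\le m+k$. In both cases the displayed equation can be solved.
\end{proof}

\subsection{Nearly square tatami tilings}

Put $\theta=1/(1-4w^2)$, and let $C_j^\epsilon$ be the sum of $\varphi(t)\varphi(j-t)$ over all integers $t\equiv\epsilon\pmod2$. Summing geometric series gives, for $j\ge-1$,
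\begin{align*}
&C_j^0=C_j^1=(2w)^{(j+1)/2}\,\frac{5\theta+j}4&&(j\text{ odd}),\\
&C_j^0=(2w)^{j/2}\Bigl(\theta+\frac j2\Bigr),\qquad C_j^1=(2w)^{j/2+1}\Bigl(\theta+\frac j8\Bigr)&&(j\text{ even}).
\end{align*}

\begin{theorem}\label{thm:stable}
Let $d\ge1$, $r\ge m+d+4$ and $r(r+d)\equiv m\pmod2$. Then
\[
T(r,r+d,m)=[w^m]\sum_{\epsilon=0}^1\Bigl(C_d^\epsilon C_d^{\epsilon+r}+C_{d-2}^\epsilon C_{d-2}^{\epsilon+r}+2wC_d^\epsilon C_{d-2}^{\epsilon+r}\Bigr),
\]
which does not depend on $r$. For $m\ge d+3$ it equals
\[
2^{m-2}(12m+3d+5)\quad(d\text{ even}),\qquad 5\cdot2^{m-4}(15m-3d+13)\quad(d\text{ odd}).
\]
If $m\ge1$ and $r$ is the largest integer below $m+d+4$ with $r(r+d)\equiv m\pmod2$, then $T(r,r+d,m)$ is strictly greater than this constant value.
\end{theorem}

\begin{proof}
Let $c=r+d$. Call a term in the second line of \eqref{eq:total} \emph{main} if its factor $\Lambda$ has first argument at most $r-1$. The main terms count certain tilings with exactly one source. They have the form $R(x,y)R(x',y')$, times $w$ for a vortex, where $x+x'=c+1-\delta$. Here $y=y'$ for a bidimer and $y-y'=\pm1$ for a vortex.

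For $x\ge r-1$ we have $h(x)\ge\frac{3r}2-x-2$. By \eqref{eq:ordR} and Lemma \ref{lem:ord}, the other terms in the second line have order at least $2r-3-(c+1-\delta)\ge r-d-3$. The terms in the first line have order at least $r-d-1$.

Now extend the sum of the main terms to all integers $x,x',y,y'$ that satisfy the same equations. An added term has $\max(x,x')\ge r$, or has $y$ or $y'$ outside $[1,r-1]$. By \eqref{eq:ordR}, its order is at least $r-d-1$. So for $m\le r-d-4$ the extended sum has the correct coefficient of $w^m$.

In the variables $t,b,t',b'$, the conditions are that $t-b\equiv r\pmod2$ and that $(t+b',\,b+t')$ is one of
\[
(d,d),\qquad(d-2,d-2),\qquad(d,d-2),\qquad(d-2,d).
\]
The last two are the vortices. This gives the stated series. It is independent of $r$ when $d$ is odd, and when $d$ is even the parity of $r$ is that of $m$. The closed forms follow from $[w^{2k}]\theta=4^k$ and $[w^{2k}]\theta^2=(k+1)4^k$.

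For the last claim, $r=m+d+3$ if $d$ is odd and $r=m+d+2$ if $d$ is even. The added terms still have order greater than $m$. It is therefore enough to find one tiling with two sources and $m$ monomers. Take a chain of two vertical bidimers, as in the proof of Theorem \ref{thm:exist}, with $x=\lceil\frac{d+1}2\rceil$, $x'=\lfloor\frac{d+1}2\rfloor$ and $y=x+1$. Its weight $R(x,y)R(x',y)$ is $\varphi(m)^2$ for odd $d$ and $\varphi(m-2)\varphi(m-1)\varphi(1)$ for even $d$. Both are multiples of $w^m$ of degree $m$.
\end{proof}

\subsection{Fixed height tatami tilings}

From now on $w=1$, so $\lambda=(1+z^2)(1-\zeta)$ and $\kappa=z(1+\zeta)$. Let $n=\lfloor r/2\rfloor$. Define
\[
F_{j+1}=\lambda F_j-\kappa^2F_{j-1},\qquad
(F_0,F_1)=\begin{cases}(2,\lambda)&r\text{ even},\\(1,\lambda-\kappa)&r\text{ odd}.\end{cases}
\]
These are homogenized Chebyshev polynomials of the first and third kinds. Put
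\[
\Delta=(1-z^2)F_n-z\kappa F_{n-1},\qquad
g_r=\begin{cases}\Delta/(1+z)&r\text{ even},\\ \Delta&r\equiv1\pmod4,\\ \Delta/(1+z^2)^{n-1}&r\equiv3\pmod4,\end{cases}
\]
and $g_1=1-z-z^2$.

\begin{theorem}\label{thm:den}
For every $r\ge1$, the denominator of $T_r(z)$ in lowest terms is $g_r$. Its degree $N$ is
\[
\frac{r(r+1)}2+1\ \ (r\text{ even}),\qquad\frac{r^2-1}2+2\ \ (r\equiv1\bmod4),\qquad\frac{(r-1)^2}2+4\ \ (r\equiv3\bmod4),
\]
and $z^Ng_r\bigl((-1)^r/z\bigr)=(-1)^{n+1}g_r(z)$.
\end{theorem}

These are the degrees in Conjecture 2 of \cite{ERSW} and the symmetries in Conjecture 1. The main work is to rule out cancellation, which we do 2-adically for $r\ge12$. For $r\le11$ we use the degrees of the reduced denominators computed in \cite[Table 1]{ERSW}, which are
\[
2,\ 4,\ 6,\ 11,\ 14,\ 22,\ 22,\ 37,\ 42,\ 56,\ 54 .
\]

\begin{proof}
The case $r=1$ is the Fibonacci recurrence, so let $r\ge2$.

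\emph{Step 1: $g_r$ is a denominator.} Since $X_y=X_{r-y}$, we may regard \eqref{eq:sys} as a tridiagonal system for $p,X_1,\dots,X_n$. Expanding from the last row shows that its determinant is $\Delta$. By the proof of Theorem \ref{thm:main},
\begin{equation}\label{eq:Tr}
T_r\equiv v\tr X+a_1p+a_2X_1 ,
\end{equation}
so $\Delta T_r$ is a polynomial. If $r$ is even, then $v_0(-1)=0$, and the second equation in \eqref{eq:sys} can be divided by $1+z$. If $r\equiv3\pmod4$, then $1+z^2$ divides $\lambda$ and $\kappa$. Taking $(1+z^2)X$ as the unknown divides the determinant by $(1+z^2)^n$. In all cases $g_rT_r$ is a polynomial.

\emph{Step 2: degree and symmetry.} The polynomial $\Delta$ has degree $n(r+1)+2$, and its first and last coefficients are $\pm1$. This gives $N$. Substitute $(-1)^r/z$ for $z$ and multiply by $z^{r+1}$. This sends $(\lambda,\kappa)$ to $(-\lambda,\kappa)$ for even $r$ and to $(-\lambda,-\kappa)$ for odd $r$. Hence $F_j$ acquires the sign $(-1)^j$, and $\Delta$ the sign $(-1)^{n+1}$. The factors removed from $\Delta$ are symmetric, so the symmetry of $g_r$ follows.

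For $r\le11$ the degree $N$ agrees with the list above, and the proof is complete. Assume from now on that $r\ge12$. We show that $g_rT_r$ vanishes at no root of $g_r$.

\emph{Step 3: the numerator at a root.} Let $z$ be a root of $g_r$. If $r\equiv3\pmod4$, assume $z\ne\pm i$; those roots are treated in Step 5.

We first check that $1+\zeta\ne0$. Otherwise $\Delta=(1-z^2)\lambda^n$ with $\lambda=2(1+z^2)$. Apart from the excluded roots, this leaves only $z=-1$ with $r$ even. But then $g_r(-1)=4^{n-1}(9-r)\ne0$.

Put
\[
\mu=\frac\lambda\kappa=\frac{(1+z^2)(1-\zeta)}{z(1+\zeta)},\qquad \sigma=1+z^2+z\mu=\frac{2(1+z^2)}{1+\zeta}.
\]
Define $f_y$ for all integers $y$ by $f_{n-j}=F_j/\kappa^j$ and $f_y=f_{r-y}$. Then $f_{y-1}+f_{y+1}=\mu f_y$, and $\Delta=0$ becomes
\begin{equation}\label{eq:bc}
(1-z^2)f_0=zf_1 .
\end{equation}

The tridiagonal matrix of Step 1 has nonzero off-diagonal entries, so its adjugate at $z$ has rank one. Its kernel is spanned by $X_y=f_y$, $p=(1+\zeta)f_0$. Its left kernel is given by weighting the equations in \eqref{eq:sys} by $f_1,\dots,f_{r-1}$ and $2f_0$. This weighting takes the right sides to $\zeta O$, where
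\[
O=\sum_{y=1}^{r-1}v_yf_y+2v_0f_0 .
\]
By \eqref{eq:a} and \eqref{eq:bc}, the linear form \eqref{eq:Tr} takes the same value $O$ on the kernel vector. Hence $(g_rT_r)(z)$ is a nonzero multiple of $O^2$. Substituting the definitions of $v$ and $v_0$ gives $O=\sigma S+B$, where
\[
S=\sum_{x,y=1}^{r-1}R(x,y)z^xf_y,\qquad B=z\sum_{y=0}^r\varphi(y)\varphi(r-y)f_y+2z^2\varphi(r-1)f_0 .
\]

\emph{Step 4: $O\ne0$.} Embed $z$ in an algebraic closure of $\mathbb Q_2$, with valuation $\nu$ normalized by $\nu(2)=1$. By Step 2, $z$ is a unit. Put $\alpha=\max(0,-\nu(\mu))$ and $k=\lfloor(r-1)/2\rfloor\ge5$.

We claim that $\alpha=0$ for even $r$ and $\alpha<1$ for odd $r$. Suppose $\alpha>0$. Then $\nu(f_{n-j})=-\alpha j$ for $j\ge1$, so \eqref{eq:bc} gives $\nu(1-z^2)=\alpha$. In particular $z$ reduces to $1$. Each of the following cases contradicts $\nu(\mu)=-\alpha$.
\begin{itemize}
\item If $r$ is even, then $(1+\zeta)/(1+z)$ is a unit, so $\nu(\mu)>-\nu(1+z)\ge-\alpha$.
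\item If $r$ and $n$ are odd, then $(1+\zeta)/(1+z^2)$ is a unit, so $\nu(\mu)\ge0$.
\item If $r$ is odd, $n$ is even and $\alpha\ge1$, then $\nu(1-\zeta)\ge\nu(1-z^4)\ge2$. So $\nu(1+\zeta)=1$ and $\nu(\mu)>0$.
\end{itemize}
This proves the claim.

With $j=\lfloor|y-r/2|\rfloor$, we have $\nu(f_y)\ge-\alpha j$. Also $\nu(R(x,y))\ge(t^*+b^*)/2-1$. By \eqref{eq:star}, the sum $S_\infty$ of $R(x,y)z^xf_y$ over all $(x,y)\in\mathbb Z^2$ therefore converges. Every term not in $S$ has $\nu(R(x,y))\ge\max(k,j)-1$, and so has valuation at least $k-1-\alpha k$. The symmetry $y\leftrightarrow r-y$ supplies another factor 2; for even $r$ the middle terms get it from $f_n=2$. Finally, $\varphi(y)\varphi(r-y)$ and $\varphi(r-1)$ are divisible by $2^k$. Hence
\begin{equation}\label{eq:err}
\nu(S-S_\infty)\ge k(1-\alpha),\qquad\nu(B)\ge1+k(1-\alpha).
\end{equation}

We can evaluate $S_\infty$. Write $\mu=\rho+\rho^{-1}$, so that $|\nu(\rho)|=\alpha<1$. We have $\varphi(2j+1)=\varphi(2j)$ for all integers $j$, and for $|\nu(\xi)|<1$,
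\[
\Phi(\xi):=\sum_{j\in\mathbb Z}\varphi(2j)\xi^j=\frac{1+\xi}{(1-2\xi)(2-\xi)} .
\]
Thus $\Phi(z\rho)\Phi(z/\rho)=\sigma/U$, where $U=(1+4z^2-2z\mu)(4+z^2-2z\mu)$ is a unit. Summing over the two parity classes of $(t,b)$ gives
\[
\sum_{x,y}R(x,y)z^x\rho^{y-n}=\begin{cases}z^n(1+z)\sigma/U&r\text{ even},\\ z^{n+1}(1+\rho)\sigma/U&r\text{ odd}.\end{cases}
\]
Now $f_y=\rho^{y-n}+\rho^{n-y}$ for even $r$, and $f_y=(\rho^{y-n}+\rho^{n+1-y})/(1+\rho)$ for odd $r$ (taking a limit at $\rho=-1$). So $S_\infty$ is $2z^n(1+z)\sigma/U$ or $2z^{n+1}\sigma/U$, respectively. It follows that
\[
\omega:=\nu(\sigma S_\infty)=1+2\nu(\sigma)+\begin{cases}\nu(1+z)&r\text{ even},\\0&r\text{ odd}.\end{cases}
\]
It suffices to show that $\omega$ is smaller than the valuations of $\sigma(S-S_\infty)$ and $B$.

If $\alpha>0$, then $\nu(\sigma)=-\alpha$ and $\omega=1-2\alpha<k(1-\alpha)-\alpha$, which is enough by \eqref{eq:err}. So let $\alpha=0$. Both valuations are then at least $k\ge5$. If $z$ does not reduce to $1$, then $1+z$ and $1+z^2$ are units, so $\nu(\sigma)\le1$ and $\omega\le3$. Assume therefore that $z$ reduces to $1$.

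Let $r$ be odd. By \eqref{eq:bc}, $f_1$ is not a unit. If $\mu$ were not a unit, every $f_y$ would be one, because $f_n=f_{n+1}=1$. So $\mu$ and $\sigma$ are units, and $\omega=1$.

Let $r$ be even, and put $s=\nu(1+z)$ and $\beta=\nu(1+z^2)$. The quotients $(1\pm\zeta)/(1\pm z)$ are units, so $\nu(\sigma)=1+\beta-s$ and $\omega=3+2\beta-s$. Since $1+z^2=(1+z)^2-2z$, we have $\beta=2s$ if $s<\frac12$ and $\beta=1$ if $s>\frac12$. In both cases $\omega<\frac92$.

There remains $s=\frac12$. Here $\nu(1-z^2)=1$ and $\nu(\mu)=\beta\ge1$. The recurrence shows that $\nu(f_{n-j})$ is $1$ for even $j$ and $\beta$ for odd $j$. Then \eqref{eq:bc} forces $n$ to be even and $\beta=2$. So $\nu(\sigma)=\frac52$ and $\omega=\frac{13}2$. Now $\nu(\sigma(S-S_\infty))\ge k+\frac52>\omega$. Moreover every $f_y$ is divisible by 2 and $\varphi(n)^2=2^{k+1}$, so $\nu(B)\ge k+2>\omega$. This completes Step 4.

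\emph{Step 5: the roots $\pm i$ when $r\equiv3\pmod4$.} Here $n\ge7$ is odd. At $z=\pm i$ the matrix $M/(1+z^2)$ equals $-znQ$, where
\[
Q=A+\frac z2K-\frac2{zn}.
\]
We show that $Q$ is invertible on symmetric vectors and that $u\tr Q^{-1}u\ne0$. Then $g_r$ has a simple zero at $z$, and by Theorem \ref{thm:main} $T_r$ has a pole there.

Reduce modulo the prime $1+i$, so that $z$ becomes $1$. Use the coordinates $x_1,\dots,x_n$ of a symmetric vector, and double the first row of $Q$. The rows reduce to
\[
x_1,\qquad x_{y-1}+x_{y+1}\ \ (1<y<n),\qquad x_{n-1}+x_n .
\]
These are independent because $n$ is odd. So $Q^{-1}$ exists on symmetric vectors and is integral at this prime.

The number $R(x,y)$ is odd exactly when $t,b\in\{-2,-1,0,1\}$. Hence $\ell$ reduces to the indicator vector $\chi$ of $\{n-1,n,n+1,n+2\}$. Since $1+z^2=0$, $R_r$ is even and $4$ divides $v_0$, the vector $u$ reduces to $A\chi$. So does $Q\chi$, and therefore $Q^{-1}u$ reduces to $\chi$. Consequently
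\[
\tfrac12u\tr Q^{-1}u=\sum_{y=1}^nu_y(Q^{-1}u)_y
\]
reduces to $(A\chi)_{n-1}+(A\chi)_n=1+2$, which is nonzero modulo $1+i$.
\end{proof}

For example, the formula gives
\[
g_4=1-z-z^2-z^3+z^4-7z^5+7z^6-z^7+z^8+z^9+z^{10}-z^{11},
\]
the denominator found by computer in \cite{ERSW}.

\section{Further research}

Theorem \ref{thm:den} identifies the denominator $g_r$ but does not factor it. It has the factor $1-z$ when $4\mid r$ and the factor $1+z^2$ when $r\equiv3\pmod4$. What are its other irreducible factors? It would also be interesting to explain its symmetry by a combinatorial reciprocity.

Our weights record only the number of monomers. Recording vertical dimers as well would extend the results of \cite{ER1} to rectangles. The irreducibility asserted in Conjecture 4 of \cite{ERSW} concerns that refinement, and we have not addressed it.

\end{document}
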